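\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Pinf}{\mathbb P_\infty}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The onset of chaos on coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coadjoint motion with isotropic noise of amplitude $\sigma$ and double bracket dissipation of strength $\theta$ is known to have random SRB measures when its top Lyapunov exponent is positive. We study when this happens, on every orbit of a compact semi-simple Lie algebra. Suppose that the minima of the energy are nondegenerate, and that the first nonlinear term of their Birkhoff normal forms has degree $k$. Then the exponent is positive for $\theta\le c\min(\sigma^{2-4/k},1)$ and negative for $\theta\ge C\max(\sigma^{2-4/k},\sigma^2)$. The two bounds match for $\sigma\le1$, and neither can be improved in general for large $\sigma$. For a free rigid body whose largest moment of inertia is simple, the threshold is of order $\min(\sigma,1)$ for all $\sigma$, and we find its asymptotics at both ends. Its limit for large noise is $1/\sqrt2$, whatever the moments of inertia.
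\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Reduction by symmetry turns many mechanical systems into Hamiltonian flows on the coadjoint orbits of a Lie group. Arnaudon, De Castro and Holm \cite{ADCH} added to these flows a noise of amplitude $\sigma$ and the double bracket dissipation of \cite{BKMR}, of strength $\theta$. Both terms preserve the orbits, and their balance produces a Gibbs measure at the temperature $T=\sigma^2/2\theta$. The main theorem of \cite{ADCH} states that the random attractor carries a Sinai--Ruelle--Bowen (SRB) measure, provided that the top Lyapunov exponent $\lambda$ is positive. For the rigid body, the simulations in \cite{ADCH} show both signs of $\lambda$ in the $(\theta,\sigma)$ plane. An analytical treatment of the sign was left open.

Much has been learned since about the positivity of Lyapunov exponents. For volume preserving flows, which here means $\theta=0$, there are general criteria and lower bounds; see Baxendale \cite{Bax89}, Bedrossian and Wu \cite{BW}, and Liu, Liu and Zhang \cite{LLZ}, who also treat isometric noise. For weakly damped flows, Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS} proved positivity by means of Fisher information, under a H\"ormander condition on the projective bundle. Exact small noise asymptotics were found for planar oscillators by Baxendale and Goukasian \cite{BG} and Baxendale \cite{Bax26}, and for the Euler equations of a rigid body with additive noise in $\R^3$ by Kalgi and Punshon-Smith \cite{KPS}. In these weakly damped results the damping is proportional to $\sigma^2$, so the temperature is fixed. A change of sign due to shear was observed by Lin and Young \cite{LinY}, and proved for two-dimensional models of a limit cycle by Engel, Lamb and Rasmussen \cite{ELR} and Chemnitz and Engel \cite{CE}.

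We will see that on a coadjoint orbit, for small noise, chaos survives a damping much larger than $\sigma^2$. The transition takes place at low temperature, and its location is decided by one integer. This is the degree $k$ of the first nonlinear term in the Birkhoff normal form at the minima of the energy. We prove that
\[
\lambda>0\ \text{ if }\ \theta\le c\min(\sigma^{2-4/k},1),
\qquad
\lambda<0\ \text{ if }\ \theta\ge C\max(\sigma^{2-4/k},\sigma^2).
\]
The orbit may have any dimension. We do not assume integrability, nonresonance, or a H\"ormander condition for the linearised flow. For a generic energy $k=4$, and the small noise threshold is $\theta\asymp\sigma$.

The proof of positivity follows the scheme of \cite{BBPS}: if $\lambda\le0$, then a Fisher information is bounded, and in the limit one obtains an invariant measure for the deterministic linearised flow. Without the H\"ormander condition this measure may be singular, and the main work is to exclude it. At low temperature we use the shear created by homogeneity, an idea that also appears in \cite{BBPS}, on the bundle of complete flags. At positive temperature we use the action integral, together with the fact that the noise turns each tangent space by a positive definite rotation.

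\subsection*{Main contributions of this work}
Section \ref{setting} states the main result, Theorem \ref{main}. Section \ref{fisher} contains two lemmas on Fisher information, and Section \ref{RA} proves the theorem. Section \ref{CP} computes the exponent for large noise on complex projective spaces. It shows that chaos can persist up to $\theta\asymp\sigma^2$, so the second bound above is optimal. Section \ref{RB} treats the free rigid body for all values of $(\theta,\sigma)$, and shows that the first bound is optimal as well.

\section{Dissipative stochastic motion on a compact orbit}\label{setting}

\subsection{The equation and its Gibbs measure}
Let $G$ be a compact connected semi-simple Lie group. Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product, and let $(e_i)$ be an orthonormal basis. Let $\cO\subset\mathfrak g$ be an orbit of dimension $d=2n>0$, let $h$ be a smooth Hamiltonian, and put $\xi=\partial h/\partial\mu$. For $\theta\ge0$ and $\sigma>0$, the equation of \cite{ADCH} with the quadratic Casimir is
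\begin{equation}\label{SDE}
d\mu=[\xi,\mu]\,dt+\theta\,[\mu,[\mu,\xi]]\,dt+\sigma\sum_i[e_i,\mu]\circ dW^i_t .
\end{equation}
Write $X_i(\mu)=[e_i,\mu]$ and $X_h(\mu)=[\xi,\mu]$. The symplectic form $\omega([a,\mu],[b,\mu])=\langle\mu,[a,b]\rangle$ satisfies $\omega(X_h,\cdot)=dh$. Give $\cO$ the invariant metric $g$ whose dual is $\sum X_i\otimes X_i$, and let $m$ be its normalised volume. Then $\nabla h=-[\mu,[\mu,\xi]]$ and $\Delta=\sum X_i^2$, so \eqref{SDE} has the generator
\[
L=V+\tfrac12\sigma^2\Delta,\qquad V=X_h-\theta\nabla h .
\]
Its unique stationary probability is the Gibbs measure
\[
d\Pinf\propto e^{-h/T}dm,\qquad T=\frac{\sigma^2}{2\theta}\in(0,\infty].
\]

Let $\Phi_t$ be the stochastic flow. With the initial point distributed by $\Pinf$, the limits
\[
\lambda=\lim_{t\to\infty}\frac1t\log\|D\Phi_t\|,\qquad
\lambda_\Sigma=\lim_{t\to\infty}\frac1t\log\det D\Phi_t
\]
exist almost surely and in $L^1$, and are constant \cite{Arn}. Since $X_h$ and the $X_i$ preserve volume,
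\begin{equation}\label{sum}
-\lambda_\Sigma=\theta\int\Delta h\,d\Pinf=\frac\theta T\int|\nabla h|^2d\Pinf .
\end{equation}
The \emph{sample measures} are the limits, as $t\to\infty$, of the images of $\Pinf$ under the flow from time $-t$ to time $0$. We use two results on smooth stochastic flows on a compact manifold with an ergodic, absolutely continuous stationary measure. If $\lambda>0$, then almost every sample measure is SRB, meaning that it has absolutely continuous conditional measures on unstable manifolds \cite{LY}. If $\lambda<0$, then almost every sample measure is supported on a finite set \cite{LJ87}.

\subsection{The order of a minimum}
Normalise $\min h=0$, and let $\mu_0$ be a nondegenerate global minimum. By the Birkhoff normal form theorem \cite{AKN}, for every $N\ge3$ there is a Darboux chart $y\in\R^d$ centred at $\mu_0$ in which
\begin{equation}\label{BNF}
h=H_2+Z_3+\dots+Z_N+O(|y|^{N+1}),\qquad \{H_2,Z_j\}=0 .
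\end{equation}
Here $H_2=\frac12\sum\varpi_j(p_j^2+q_j^2)$ with all $\varpi_j>0$, and resonances are allowed. Each $Z_j$ is a homogeneous polynomial of degree $j$, which can be taken independent of $N$. The \emph{order} of $\mu_0$ is the least $j$ with $Z_j\neq0$, or $\infty$ if there is none. It does not depend on the choice of charts. Our hypothesis is the following.
\begin{itemize}
\item[(H)] The global minima of $h$ on $\cO$ are nondegenerate, and the least of their orders is a finite number $k$.
\end{itemize}

\begin{theorem}\label{main}
Assume {\rm(H)} and put $\gamma=2-4/k$. There are constants $c,C>0$, depending only on $\cO$ and $h$, such that the following hold for every $\sigma>0$.
\begin{enumerate}[{\rm(1)}]
\item If $0\le\theta\le c\min(\sigma^\gamma,1)$, then $\lambda>0$, and the sample measures are SRB measures.
\item If $\theta\ge C\max(\sigma^\gamma,\sigma^2)$, then $\lambda<0$, and the sample measures are finitely supported.
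\end{enumerate}
In particular, for $\sigma\le1$ the change of sign occurs at $\theta\asymp\sigma^{2-4/k}$.
\end{theorem}

\begin{remark}[On the hypothesis]
Hypothesis {\rm(H)} holds with $k=4$ for an open dense set of smooth Hamiltonians. The value $k=3$ requires a resonance $\varpi_i=\varpi_j+\varpi_l$, and it moves the threshold to $\sigma^{2/3}$. Some nonlinearity is needed, because for linear $h$ and $\theta=0$ the flow is isometric.
\end{remark}

Below, $c$ and $C$ denote positive constants which may change from line to line. Let $\mathsf r$ be the distance to the finite set of global minima. Under (H) we have $h\asymp\mathsf r^2$, so for each $j>0$
\begin{equation}\label{laplace}
\int\mathsf r^{\,j}\,d\Pinf\le C_j\,T^{j/2}.
\end{equation}

\section{Fisher information on the flag bundle}\label{fisher}

\subsection{A stationary measure}
Let $\mathbb F$ be the bundle of complete flags $F=(F_1\subset\dots\subset F_d)$ in the tangent spaces of $\cO$. Its fibre is denoted by $\Fl$. A vector field $Y$ on $\cO$ lifts to a vector field $\wt Y$ on $\mathbb F$, through the derivative of its flow. The lifted diffusion has the generator $\wt L=\wt V+\frac12\sigma^2\sum\wt X_i^2$. The fields $\wt X_i$ preserve the volume on $\mathbb F$ induced by $g$.

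The Fisher information $\cI(\nu)\in[0,\infty]$ of a probability $\nu$ on $\mathbb F$ is the least constant such that
\begin{equation}\label{FI}
\Big|\sum_i\int\wt X_i\psi_i\,d\nu\Big|^2\le\cI(\nu)\sum_i\int\psi_i^2\,d\nu
\end{equation}
for all smooth $\psi_i$. It is lower semicontinuous under weak convergence. For a smooth positive density $f$ it is at most $\sum\int(\wt X_if)^2/f$. The next lemma is a version on flags of the Fisher information identity of \cite{BBPS}, which is an infinitesimal form of the entropy formula of \cite{Bax89}.

\begin{lemma}\label{stat}
If $\lambda\le0$, there is a stationary probability $\nu$ for $\wt L$, with marginal $\Pinf$, such that for all smooth $\psi$
\[
\cI(\nu)\le C\min(T^{-1},T^{-2}),\qquad
\Big|\int\wt X_h\psi\,d\nu\Big|\le C\theta\,\|\psi\|_{C^1}.
\]
\end{lemma}

\begin{proof}
Add to $\wt L$ the Laplacian of the fibres, multiplied by $\eta>0$. The resulting operator is elliptic. It has a smooth positive stationary density $f_\eta$, whose marginal is $\Pinf$. Multiplying the stationary equation by $\log f_\eta$ and integrating gives
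\[
\tfrac12\sigma^2\,\cI(f_\eta)\le-\int f_\eta\dv\wt V .
\]
A weak limit $\nu$ as $\eta\to0$ is stationary for $\wt L$ and satisfies the same inequality.

By Liouville's formula, $t\int\dv\wt V\,d\nu$ is the mean of the logarithm of the Jacobian of the lifted flow at time $t$. The derivative of the action of a matrix $A$ on $\Fl$ contracts lengths by a factor of at most $\|A\|\|A^{-1}\|\le\|A\|^d/|\det A|$. With $M=\dim\Fl$, letting $t\to\infty$ therefore yields
\[
\tfrac12\sigma^2\,\cI(\nu)\le-\lambda_\Sigma+M(d\lambda-\lambda_\Sigma)\le(M+1)|\lambda_\Sigma| .
\]
The first bound now follows from the two expressions in \eqref{sum}. For the second, use $\int\wt L\psi\,d\nu=0$, and apply \eqref{FI} with $\psi_i=\wt X_i\psi$. It remains to note that $\sigma^2\cI(\nu)^{1/2}\le C\sigma^2/T=2C\theta$.
\end{proof}

\subsection{A bound for symplectic matrices}
Fix $\mu_0\in\cO$. The subgroup $\exp(s\mu_0)$ fixes $\mu_0$, and acts on $T_{\mu_0}\cO$ by $e^{sR}$, where $R=\mathrm{ad}_{\mu_0}$. From the definition of $\omega$ we have $\omega(v,Rv)=\langle v,v\rangle>0$ for $v\ne0$. We may thus identify $T_{\mu_0}\cO$ with the standard symplectic space $\R^d$ so that $R=JK$. Here $J$ is the standard complex structure, and $K$ is a positive diagonal matrix commuting with $J$. In particular $e^{sR}$ is orthogonal. Let $\wt R$ be the generator of its action on $\Fl$.

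The following lemma says that a large symplectic matrix cannot relate two measures which are both spread along this rotation.

\begin{lemma}\label{matrix}
Let $A$ be symplectic, let $\nu$ be a probability on $\Fl$, and put $\nu'=A_*\nu$. Let $0<\delta\le1\le w$, and suppose that
\[
\|e^{sR}_*\nu-\nu\|_{TV}\le\tfrac14\quad(0\le s\le\delta),\qquad
\Big|\int\wt R\psi\,d\nu'\Big|\le w\sup|\psi|
\]
for all smooth $\psi$. Then $\|A\|^2\le C\delta^{-p}w$, where $p=d^2$ and $C$ depends only on $R$.
\end{lemma}

\begin{proof}
Put $B=A^{-1}RA$, and let $b(F)$ be the speed at $F$ of the flow $e^{sB}$ on $\Fl$. It is the Hilbert--Schmidt norm of the strictly lower triangular part of $B$ in an orthonormal basis adapted to $F$. We estimate $\int b\,d\nu$ from both sides.

\emph{Upper bound.} For any flag $F'$, consider the curve $s\mapsto A^{-1}e^{sR}F'$, $0\le s\le1$. The Pl\"ucker coordinates of its subspaces are exponential polynomials, with frequencies in a finite set depending only on $R$. A nonzero such function has a bounded number of zeros in $[0,1]$. By Crofton's formula, the length of the curve is therefore bounded independently of $A$ and $F'$. With $\beta=b\circ A^{-1}$, this says that
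\[
\int_0^1\beta(e^{sR}F')\,ds\le C .
\]
By hypothesis there is a signed measure $\eta$, of total variation at most $w$, with $\int\wt R\psi\,d\nu'=\int\psi\,d\eta$. The function $M(s)=\int\beta\circ e^{sR}d\nu'$ has the derivative $\int\beta\circ e^{sR}d\eta$, as one sees by approximating $\beta$ uniformly by smooth functions. Hence
\[
\int b\,d\nu=M(0)\le\int_0^1(M+|M'|)\,ds\le Cw .
\]

\emph{Lower bound.} Let $\bar B$ be the mean value of $e^{-sR}Be^{sR}$ over $s\in\R$. It is a Hamiltonian matrix which commutes with $R$. Since $J$ is a polynomial in $R$, it also commutes with $J$, so it is antisymmetric. From $A^TJA=J$ we get $JB=-A^TKA$, and therefore
\[
|\mathrm{tr}(J\bar B)|=|\mathrm{tr}(JB)|\ge c\|A\|^2 .
\]
Fix a flag $F$ and an adapted orthonormal basis. By antisymmetry, some strictly lower triangular entry of $\bar B$ has modulus at least $c\|A\|^2$. Let $u(s)$ be the corresponding entry of $e^{-sR}Be^{sR}$. Then $|u(s)|\le b(e^{sR}F)$. Moreover, $u$ is an exponential polynomial with at most $p$ terms and fixed real frequencies. Its mean value is bounded by $C\sup_{[0,1]}|u|$, by equivalence of norms in finite dimension. The Tur\'an--Nazarov inequality \cite{Naz} states that for measurable $E\subset[0,1]$,
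\[
\sup_{[0,1]}|u|\le(C/|E|)^{p-1}\sup_E|u| .
\]
It follows that $b(e^{sR}F)\ge c\,\delta^p\|A\|^2$ for at least three quarters of the $s\in[0,\delta]$.

Let $\Omega=\{b\ge c\,\delta^p\|A\|^2\}$. Integrating over $F$, we find an $s\in[0,\delta]$ with $(e^{sR}_*\nu)(\Omega)\ge\frac34$. Thus $\nu(\Omega)\ge\frac12$, and $\int b\,d\nu\ge c\,\delta^p\|A\|^2$.
\end{proof}

\section{Random attractors}\label{RA}

Throughout this section we assume (H). For any metric $\hat g$ on $\cO$ and any vector field $Y$, define on the projective tangent bundle
\[
q_Y(\mu,v)=\frac{(\mathcal L_Y\hat g)(v,v)}{2\hat g(v,v)} .
\]
For $v_t=D\Phi_tv$, It\^o's formula gives
\begin{equation}\label{FK}
d\log|v_t|_{\hat g}=\Big(q_V+\tfrac12\sigma^2\sum_i\wt X_iq_{X_i}\Big)dt+dM_t ,
\end{equation}
where $M_t$ is a martingale with $\langle M\rangle_t\le C\sigma^2t$. If the projective process has a unique stationary measure, then $\lambda$ is the integral of the drift in \eqref{FK}. This is the Furstenberg--Khasminskii formula \cite{Arn}.

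\subsection{Strong damping}

\begin{proposition}\label{sync}
For $T\le1$ we have $\lambda\le-c\,\theta+C\theta\sqrt T+CT^{k/2-1}$.
\end{proposition}

\begin{proof}
Near each global minimum, take a chart \eqref{BNF} with $N=k$, so that $h=H_2+O(|y|^k)$. Choose $\hat g$ equal to the constant matrix $S=\mathrm{Hess}\,H_2$ near the origin of each chart. The flow of $H_2$ is isometric for $S$, so $q_{X_h}=O(|y|^{k-2})$. Also $\nabla h=g_0^{-1}Sy+O(|y|^2)$, where $g_0$ is the matrix of $g$ at the origin. Hence
\[
q_{\nabla h}=\frac{Sv\cdot g_0^{-1}Sv}{Sv\cdot v}+O(|y|).
\]
By compactness, we obtain on the whole orbit
\begin{equation}\label{qbound}
|q_{X_h}|\le C\mathsf r^{k-2},\qquad q_{\nabla h}\ge c-C\mathsf r .
\end{equation}
The drift in \eqref{FK} is therefore at most $-c\,\theta+C\theta\mathsf r+C\mathsf r^{k-2}+C\theta T$. This bound depends only on the base point. Apply it to a basis of tangent vectors, and use the ergodic theorem and \eqref{laplace}.
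\end{proof}

\subsection{Weak damping at low temperature}

\begin{proposition}\label{cold}
There is no sequence of parameters along which $\lambda\le0$, $T\to0$ and $\theta/T^{k/2-1}\to0$.
\end{proposition}

\begin{proof}
Suppose there is one, and take the measures $\nu$ of Lemma \ref{stat}. Use a chart \eqref{BNF} at a minimum of order $k$, and write $Z=Z_k$. Restrict $\nu$ to this chart and rescale by $y=\epsilon x$, where $\epsilon=\sqrt T$. By Laplace's method, a subsequence converges weakly to a finite measure $\nu_\infty$ on $\R^d\times\Fl$, whose $x$-marginal is a positive multiple of $e^{-H_2}dx$. In the variable $x$, the coefficients of the lifted fields satisfy, locally uniformly,
\begin{equation}\label{rescale}
\begin{gathered}
\wt X_h=\wt X_{H_2}+\epsilon^{k-2}\wt X_Z+O(\epsilon^{k-1}),\\
\wt{\nabla h}=O(1),\qquad
\epsilon\wt X_i\to\partial_{X_i(\mu_0)} .
\end{gathered}
\end{equation}
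The last convergence holds with all derivatives.

\emph{Step 1: regularity in $x$.} We have $\epsilon^2\cI(\nu)\le C$, and the vectors $X_i(\mu_0)$ span $\R^d$. Passing to the limit in \eqref{FI} gives
\[
\Big|\int\partial_{x_j}\psi\,d\nu_\infty\Big|\le C\|\psi\|_{L^2(\nu_\infty)}
\]
for smooth compactly supported $\psi$. Thus $\partial_{x_j}\nu_\infty$ is a finite measure with a density relative to $\nu_\infty$. Disintegrate $\nu_\infty$ over $F\in\Fl$. Almost every conditional measure on $\R^d$ then has a distributional gradient which is a finite measure. Hence it is absolutely continuous with respect to Lebesgue measure.

\emph{Step 2: invariance.} Since $\frac12\sigma^2=\theta\epsilon^2$, stationarity and \eqref{rescale} give
\[
\int\wt X_{H_2}\psi\,d\nu+\epsilon^{k-2}\int\wt X_Z\psi\,d\nu=O(\theta+\epsilon^{k-1})=o(\epsilon^{k-2}).
\]
It follows first that $\nu_\infty$ is invariant under the lifted flow of $H_2$. It is then invariant under the closure of this flow, which is a torus. It follows next that $\int\wt X_Z\psi\,d\nu_\infty=0$ when $\psi$ is invariant under the torus. The torus commutes with $\wt X_Z$, so averaging extends this identity to all $\psi$. The flow of $Z$ preserves $H_2$ and is therefore complete. Thus its lift preserves $\nu_\infty$.

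\emph{Step 3: shear.} Let $\cN=\{u\in\R^d:\partial_uZ\equiv0\}$, a proper subspace. It is invariant under the linear map $X_{H_2}$, and $\omega(X_{H_2}u,u)=2H_2(u)>0$ for $u\neq0$. So $\cN$ is symplectic. Let $\pi$ be the projection along $\cN$ onto its symplectic complement. The field $X_Z$ takes values in this complement, and the derivative of its flow fixes $\cN$ pointwise.

Given a flag $F$, let $j$ be the first index with $F_j\not\subset\cN$, and choose $v\in F_j\setminus F_{j-1}$. The polynomial $x\mapsto dZ_x(v)$ is not zero. By Step 1, the function
\[
\tau(x,F)=\frac{\omega(\pi x,v)}{dZ_x(v)}
\]
is defined $\nu_\infty$-almost everywhere. It does not depend on the choice of $v$, because its numerator and denominator vanish on $F_{j-1}\subset\cN$. Along the linearised flow of $Z$, the index $j$ and the denominator are constant. By Euler's identity for homogeneous functions,
\[
\frac d{dt}\omega(\pi x,v)=dZ_x(v)-\mathrm{Hess}\,Z_x(\pi x,v)=-(k-2)\,dZ_x(v).
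\]
Hence $\tau$ decreases at the constant rate $k-2$. The image of $\nu_\infty$ under $\tau$ is then a nonzero finite measure on $\R$ which is invariant under translations. This is impossible.
\end{proof}

\subsection{Weak damping at positive temperature}
At positive temperature the limiting Hamiltonian is $h$ itself. It is not homogeneous, and its flow may be far from integrable, so a different argument is needed.

\begin{proposition}\label{warm}
Let $T\in(0,\infty]$. No probability $\nu$ on $\mathbb F$ with marginal $\Pinf$ and $\cI(\nu)<\infty$ is invariant under the flow of $\wt X_h$.
\end{proposition}

\begin{proof}
Suppose that $\nu$ is such a measure. Let $\mu_0$ be a minimum of order $k$, and take a chart \eqref{BNF} on a small ball $U$, with
\[
N=2k+(p+1)(d+1),\qquad p=d^2 .
\]
Let $\Psi_t$ be the flow of $X_h$. It preserves $dy$. For small $r$, trajectories starting in the ball $B_r$ remain in $B_{Cr}\subset U$ for all time. The constants below do not depend on $r$, $t$ or $\delta$.

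\emph{Step 1: conditional measures.} Choose a smooth map $y\mapsto\kappa_y\in G$ such that $\kappa_y$ sends $\mu_0$ to the point with coordinate $y$. Use its action on tangent spaces to identify $\mathbb F|_U$ with $U\times\Fl$, and let $\nu_y$ be the conditional probabilities of $\nu$. In this trivialisation the fields $Y_0=\wt R$ and $Y_j=\partial_{y_j}$ are linear combinations of the $\wt X_i$, with coefficients that are smooth functions of $y$. The density of $\Pinf$ is smooth and positive. By \eqref{FI} and the Riesz theorem, there are $s_0,\dots,s_d\in L^2(\nu)$ such that
\[
\iint Y_j\psi\,d\nu_y\,dy=\iint s_j\psi\,d\nu_y\,dy,\qquad \psi\in C_c^\infty(U\times\Fl).
\]
Put $w(y)=1+\sum_j\int|s_j|\,d\nu_y$, so that $w\in L^2(U)$. For smooth $\psi$ on $\Fl$ with $|\psi|\le1$, we obtain, almost everywhere,
\begin{equation}\label{cond}
\Big|\int\wt R\psi\,d\nu_y\Big|\le w(y),\qquad
\Big|\nabla_y\int\psi\,d\nu_y\Big|\le w(y).
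\end{equation}
The gradient is taken in the sense of distributions.

\emph{Step 2: a cutoff.} For $0<\delta\le1$ define
\[
\chi(y)=\sup_{0\le s\le\delta}\|e^{sR}_*\nu_y-\nu_y\|_{TV}.
\]
The first inequality in \eqref{cond} gives $\chi\le\delta w$. Also, $\chi$ is the supremum of countably many functions $\int(\psi\circ e^{sR}-\psi)\,d\nu_y$ with $|\psi|\le1$. The second inequality therefore gives $\chi\in W^{1,2}(U)$ and $|\nabla\chi|\le2w$.

Let $\zeta\in[0,1]$ be a fixed Lipschitz function of $\chi$, equal to $1$ for $\chi\le\frac18$ and to $0$ for $\chi\ge\frac14$. Then
\begin{equation}\label{cut}
\int_U\big(|\nabla\zeta|+1-\zeta\big)\,dy\le C\int_{\{w>1/(8\delta)\}}w\,dy\le C\delta .
\end{equation}
In the trivialisation, $D\Psi_t(y)$ is a symplectic matrix. By invariance of $\nu$, it maps $\nu_y$ to $\nu_{\Psi_ty}$ for almost every $y\in B_r$. Lemma \ref{matrix} shows that $\|D\Psi_t(y)\|^2\le C\delta^{-p}w(\Psi_ty)$ where $\zeta(y)>0$. Since $\Psi_t$ preserves $dy$,
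\begin{equation}\label{L1}
\int_{B_r}\zeta\,\|D\Psi_t\|\,dy\le C\delta^{-p/2}\qquad\text{for all }t .
\end{equation}

\emph{Step 3: the action integral.} The one-form $\alpha=\frac12\omega(y,\cdot)$ satisfies $d\alpha=\omega$. Cartan's formula gives $\mathcal L_{X_h}\alpha=dP$, where
\[
P=h-\tfrac12\,dh_y(y)=(1-k/2)\,Z_k+O(|y|^{k+1}).
\]
Put $u=t^{-1}\int_0^tP\circ\Psi_s\,ds$. Then $du=(\Psi_t^*\alpha-\alpha)/t$, so $|\nabla u|\le C\|D\Psi_t\|/t$ on $B_r$.

The polynomial $Z=Z_k+\dots+Z_N$ commutes with $H_2+Z$, so $\{Z,h\}=O(|y|^{N+2})$. Choose $t=r^{k-N-1}$. Up to this time, $Z$ changes by $O(r^{k+1})$ along trajectories starting in $B_r$. Consequently
\[
u=(1-k/2)\,Z_k+O(r^{k+1})\qquad\text{on }B_r .
\]
As $Z_k$ is a nonzero homogeneous polynomial, for small $r$ this implies
\begin{equation}\label{osc}
\inf_{a\in\R}\int_{B_r}|u-a|\,dy\ge c\,r^{k+d}.
\end{equation}
On the other hand, $|u|\le Cr^k$. Apply the $L^1$ Poincar\'e inequality to $\zeta u$, and use \eqref{cut} and \eqref{L1}. The left side of \eqref{osc} is at most
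\[
\int_{B_r}(1-\zeta)|u|\,dy+Cr\int_{B_r}|\nabla(\zeta u)|\,dy\le Cr^k\delta+Cr\,\delta^{-p/2}/t .
\]
With $\delta=r^{d+1}$ and our choice of $N$, this is $O(r^{k+d+1})$. That contradicts \eqref{osc} as $r\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The statements about sample measures follow from the results of \cite{LY,LJ87} recalled above, so it suffices to find the sign of $\lambda$. Note that
\begin{equation}\label{convert}
\theta/T^{k/2-1}=2^{k/2-1}(\theta/\sigma^\gamma)^{k/2}.
\end{equation}
If $\theta\ge C\max(\sigma^\gamma,\sigma^2)$ with $C$ large, then $T$ and $T^{k/2-1}/\theta$ are both small. Proposition \ref{sync} gives (2).

If (1) fails for every $c$, there is a sequence of parameters with $\lambda\le0$, $\theta\to0$ and $\theta/\sigma^\gamma\to0$. We may assume that $T\to T_\infty\in[0,\infty]$. The case $T_\infty=0$ is excluded by \eqref{convert} and Proposition \ref{cold}. If $T_\infty>0$, take a weak limit of the measures in Lemma \ref{stat}. It has finite Fisher information, and its marginal is the Gibbs measure at temperature $T_\infty$. It is invariant under $\wt X_h$, because $\theta\to0$. This contradicts Proposition \ref{warm}. \qed

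\medskip
\paragraph{\bf Summary.} At low temperature the Gibbs measure has width $\sqrt T$, and the shear across it has the rate $T^{k/2-1}$. We have shown that the exponent changes sign where this rate is comparable to $\theta$. At temperatures bounded below, sufficiently weak damping always gives chaos.

\section{Large noise on complex projective space}\label{CP}

For large $\sigma$, Theorem \ref{main} leaves open the range $1\lesssim\theta\lesssim\sigma^2$. We now show that the behaviour there depends on the system. Let $G=SU(n+1)$, and let $\cO\cong\mathbb{CP}^n$ be the orbit of $i(P-\frac1{n+1})$, where $P$ is an orthogonal projection of rank one. Then $J=\mathrm{ad}_\mu$ is the complex structure, $g$ is a multiple of the Fubini--Study metric, and $V=-(J+\theta)\nabla h$. The eigenvalues $\Lambda_l$ of $-\Delta$ are proportional to $l(l+n)$, and $\mathrm{Ric}=\frac12\Lambda_1g$. For nonconstant $h$ put
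\[
E=\int|\nabla h|^2dm,\qquad
\varkappa=\frac d4\Big(1-\frac{\Lambda_1\mathrm{Var}_m(h)}{E}\Big).
\]
The computation below is related to those of Le Jan \cite{LJ85} for isotropic flows, and of Dolgopyat and Krikorian \cite{DK} for random perturbations of rotations.

\begin{theorem}\label{hot}
When $(1+\theta)/\sigma^2$ is small,
\[
\lambda=\frac{8E}{d(d+2)\,\sigma^2}\big(\varkappa-(1-\varkappa)\theta^2\big)+O\Big(\frac{(1+\theta)^3}{\sigma^4}\Big).
\]
Consequently there is $c>0$ such that the following hold for all large $\sigma$.
\begin{enumerate}[{\rm(1)}]
\item If $0<\varkappa<1$, then $\lambda$ has exactly one zero in $0\le\theta\le c\sigma^2$. It changes sign there, and the zero is $\sqrt{\varkappa/(1-\varkappa)}+O(\sigma^{-2})$.
\item If $\varkappa>1$, then $\lambda>0$ for all $0\le\theta\le c\sigma^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group acts transitively on the projective tangent bundle, so $\wt\Delta=\sum\wt X_i^2$ is elliptic there. Take $\hat g=g$ in \eqref{FK}. Then $q_{X_i}=0$ and $\lambda=\int q_Vf$, where the stationary density solves $\frac12\sigma^2\wt\Delta f=\dv(f\wt V)$. For small $(1+\theta)/\sigma^2$ this equation is solved by a convergent Neumann series. We have $\int q_V=0$ and $\dv\wt V=2\dv V-d\,q_V$. Therefore
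\[
\lambda=\frac2{\sigma^2}\int q_V\,(-\wt\Delta)^{-1}(d\,q_V-2\dv V)+O\big((1+\theta)^3\sigma^{-4}\big).
\]
The series also shows that $\sigma^2\lambda$ is analytic in $(\theta,\sigma^{-2})$ near $\sigma^{-2}=0$.

The maps $h\mapsto q_V$ and $h\mapsto\dv V$ are linear and $G$-equivariant, and $\wt\Delta$ is the Casimir operator. Hence the eigenspaces of $\Delta$ contribute separately. Let $-\Delta h=\Lambda h$ with $\Lambda>0$ and $\int h^2dm=1$, and let $S$ be the symmetric part of $\nabla V$. The averages of $q_V$ and $q_V^2$ over a fibre are
\[
\frac{\dv V}d\qquad\text{and}\qquad\frac{(\dv V)^2+2|S|^2}{d(d+2)} .
\]
Now $\dv V=\theta\Lambda h$ and $|\nabla V|^2=(1+\theta^2)|\mathrm{Hess}\,h|^2$. Bochner's formula gives $\int|\mathrm{Hess}\,h|^2=\Lambda^2-\frac12\Lambda_1\Lambda$. Integrating by parts,
\begin{align*}
2\int|S|^2&=\int\big(|\nabla V|^2+(\dv V)^2-\mathrm{Ric}(V,V)\big)\\
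&=(1+\theta^2)\Lambda(\Lambda-\Lambda_1)+\theta^2\Lambda^2 .
\end{align*}
The contribution of this eigenfunction to the main term is thus
\[
\frac{2\int\big(2d|S|^2-(d+4)(\dv V)^2\big)}{d(d+2)\,\sigma^2\Lambda}
=\frac{2\big(d(1+\theta^2)(\Lambda-\Lambda_1)-4\theta^2\Lambda\big)}{d(d+2)\,\sigma^2}.
\]
Summing over the eigenspaces proves the formula.

In case (2), the main term dominates the error for all $\theta\le c\sigma^2$. In case (1), it does so outside any fixed neighbourhood of its simple positive zero. Near that zero, apply the implicit function theorem to $\sigma^2\lambda$.
\end{proof}

\begin{remark}[Optimality of the upper bound]\label{opt}
For $h$ in the eigenspace of $\Lambda_2$, which consists of quadratic Hamiltonians, $\varkappa=n(n+3)/(4n+8)$. The limiting thresholds for $n=1,2,3$ are $1/\sqrt2$, $\sqrt{5/3}$ and $3$. For $n\ge4$ we have $\varkappa>1$. This inequality is an open condition, and {\rm(H)} is dense. Hence the term $\sigma^2$ in Theorem \ref{main}{\rm(2)} cannot be replaced by anything of smaller order.
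\end{remark}

\section{Euler--Poincar\'e example: the stochastic free rigid body}\label{RB}

\subsection{The phase diagram}
For $\mathfrak{so}(3)\cong\R^3$ and $h=\frac12\Pi\cdot\mathbb I^{-1}\Pi$, equation \eqref{SDE} on the unit sphere reads
\[
d\Pi=\Omega\times\Pi\,dt+\theta\,\Pi\times(\Pi\times\Omega)\,dt+\sigma\sum_ie_i\times\Pi\circ dW^i_t,
\]
where $\Omega=\mathbb I^{-1}\Pi$. Assume that the moments of inertia satisfy $I_1\le I_2<I_3$, and put
\[
a=I_2^{-1}-I_3^{-1},\quad b=I_1^{-1}-I_3^{-1},\quad\varpi=\sqrt{ab},\quad\Gamma=\tfrac12(a+b).
\]
The projective process is elliptic, so $\lambda$ is continuous in the parameters.

\begin{theorem}\label{body}
There is a universal constant $\kappa_*>0$ such that every such rigid body has the following properties.
\begin{enumerate}[{\rm(1)}]
\item There are $c,C>0$ such that, for all $\sigma>0$, we have $\lambda>0$ if $\theta\le c\min(\sigma,1)$ and $\lambda<0$ if $\theta\ge C\min(\sigma,1)$.
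\item For large $\sigma$, the function $\theta\mapsto\lambda$ has exactly one zero in $[0,\infty)$, and this zero is $1/\sqrt2+O(\sigma^{-2})$.
\item As $\sigma\to0$, all its zeros satisfy $\theta=(\kappa_*+o(1))\,(ab)^{-1/4}\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(1)} and {\rm(2)}]
Up to a constant, $h=\frac12(b\Pi_1^2+a\Pi_2^2)$. Its minima are $\pm e_3$, and they are nondegenerate. Near each of them, the region $\{h\le\mathcal E\}$ has area
\[
\int_{\{h\le\mathcal E\}}\frac{d\Pi_1d\Pi_2}{\sqrt{1-\Pi_1^2-\Pi_2^2}}
=\frac{2\pi\mathcal E}\varpi\Big(1+\frac{\Gamma\mathcal E}{2\varpi^2}+O(\mathcal E^2)\Big).
\]
In dimension two, the terms $Z_j$ in \eqref{BNF} are multiples of powers of $|y|^2$. Comparing areas gives
\begin{equation}\label{RBNF}
h=\tfrac12\varpi|y|^2-\tfrac18\Gamma|y|^4+O(|y|^5).
\end{equation}
So $k=4$ and $\gamma=1$. Also, $h$ minus its mean is a spherical harmonic of degree two, so $\varkappa=\frac13$. By Theorems \ref{main} and \ref{hot}, both assertions follow once we know that $\lambda<0$ for all $\sigma$ when $\theta$ is large.

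Suppose instead that $\lambda\ge0$ along a sequence with $\theta\to\infty$ and $T\to T_\infty\in[0,\infty]$. Proposition \ref{sync} excludes $T_\infty=0$, and the expansion in Theorem \ref{hot} excludes $T_\infty=\infty$. In the remaining case, $\theta^{-1}\wt L$ converges to an elliptic operator. Hence $\lambda/\theta$ converges to the top exponent of the gradient system with drift $-\nabla h$ and noise amplitude $\sqrt{2T_\infty}$.

This system is solved by $\Pi=Y/|Y|$, where
\[
dY=-\mathbb I^{-1}Y\,dt+\sqrt{2T_\infty}\sum_ie_i\times Y\circ dW^i_t .
\]
Let $M_t$ be the fundamental matrix, and let $\gamma_1\ge\gamma_2$ be its two largest exponents. By the support theorem, the support of the law of $M_1$ contains $SO(3)\exp(-\mathbb I^{-1})$. The semigroup it generates is thus strongly irreducible, and it contains a matrix with a simple dominant eigenvalue. For such products of random matrices, the theorems of Furstenberg and of Guivarc'h and Raugi \cite[Chapter III]{BL} state that every fixed nonzero vector almost surely grows at the rate $\gamma_1$, and that $\gamma_1>\gamma_2$. The flow on the sphere stretches a unit tangent vector $v$ by $|M_t\Pi\wedge M_tv|/|M_t\Pi|^2$. Its top exponent is therefore at most $\gamma_2-\gamma_1<0$, a contradiction.
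\end{proof}

\subsection{The small noise limit}
The constant $\kappa_*$ comes from the planar equation
\begin{equation}\label{model}
dx=\big(-x+\tfrac12s|x|^2Jx\big)dt+\sqrt2\,dW_t,\qquad s>0 .
\end{equation}
Let $r=|x|$, and let $\phi\in\R/\pi\mathbb Z$ be the angle from $x$ to a tangent line. The pair $(r,\phi)$ has the generator
\[
\mathcal A_s=\mathcal G+r^{-2}\partial_\phi^2+sr^2\cos^2\!\phi\;\partial_\phi,\qquad
\mathcal G=\partial_r^2+(r^{-1}-r)\partial_r .
\]
The logarithm of the length of a tangent vector grows at the rate $-1+\frac12sr^2\sin2\phi$. The operator $\mathcal G$ is symmetric for the measure $d\rho=re^{-r^2/2}dr$. Call a probability $\eta$ on $(0,\infty)\times\R/\pi\mathbb Z$ \emph{admissible for $s$} if its $r$-marginal is $\rho$ and $\int\mathcal A_s\psi\,d\eta=0$ for all $\psi\in C_c^\infty$.

\begin{lemma}\label{planar}
For each $s>0$ there is at most one admissible measure $\eta_s$. Where it exists, put $\ell(s)=\frac12s\int r^2\sin2\phi\,d\eta_s$. Then, for $s<s'$,
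\[
(s/s')^2\,\ell(s')\le\ell(s)<\ell(s').
\]
\end{lemma}

\begin{proof}
An admissible measure has a smooth density, by ellipticity. Let $c_j(r)$ be the conditional mean of $e^{2ij\phi}$ given $r$. Then $c_0=1$, $|c_j|\le1$, and $c_j(r)\to0$ as $j\to\infty$. The stationary equation becomes
\begin{equation}\label{rec}
\big(-\mathcal G+4j^2r^{-2}\big)c_j=\tfrac12ijsr^2\,(c_{j+1}+2c_j+c_{j-1}),\qquad j\ge1 .
\end{equation}
Introduce the inner product
\[
(u,v)=\sum_{j\ge1}\frac1j\int\Big(\partial_ru_j\,\partial_r\bar v_j+\frac{4j^2}{r^2}u_j\bar v_j\Big)d\rho .
\]
There are compactly supported cutoffs $\zeta\uparrow1$ with $\int|\partial_r\zeta|^2d\rho\to0$; near $r=0$, take them linear in $\log r$. Testing \eqref{rec} against $\zeta^2\bar c_j$ shows that each $c_j$ has finite energy. The same cutoffs justify integration by parts without boundary terms.

Multiply \eqref{rec} by $\bar c_j/j$, integrate, sum over $j\le M$, and take real parts. The right side telescopes. The last term is bounded by $C\int r^2|c_Mc_{M+1}|\,d\rho$, which tends to zero. Thus
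\[
\|c\|^2=\tfrac12s\int r^2\,\mathrm{Im}\,c_1\,d\rho=\ell(s).
\]

Now let $\tilde c$ come from an admissible measure for $s'\ge s$. Divide the two equations \eqref{rec} by $s$ and $s'$, subtract, and pair with $c-\tilde c$ in the same way. Since $c_0-\tilde c_0=0$, we obtain
\[
\mathrm{Re}\,(c/s-\tilde c/s',\,c-\tilde c)=0 .
\]
For $s=s'$ this proves uniqueness. For $s<s'$, the Cauchy--Schwarz inequality gives
\[
(\|c\|-\|\tilde c\|)\,(\|c\|/s-\|\tilde c\|/s')\le0,
\]
that is, $(s/s')\|\tilde c\|\le\|c\|\le\|\tilde c\|$. If $\|c\|=\|\tilde c\|$, then equality in Cauchy--Schwarz forces $c=\tilde c$. Comparing \eqref{rec} for $s$ and $s'$ then shows that both of its sides vanish, so $c_j=0$ for all $j\ge1$. This contradicts \eqref{rec} for $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{body}{\rm(3)}]
Let $\sigma\to0$ with $\sigma^2/(2\varpi\theta^2)\to s\in(0,\infty)$, so that $T\asymp\theta\to0$. We claim that $\eta_s$ exists and that
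\begin{equation}\label{limit}
\lambda/\theta\to\Gamma\,(\ell(s)-1).
\end{equation}
Let $\nu$ be the stationary measure of the projective process, and use the metric $\hat g$ from Proposition \ref{sync}. By \eqref{FK}, $\lambda/\theta=\int(q_V/\theta)\,d\nu+O(T)$. By \eqref{qbound}, $|q_V|/\theta\le C(1+\mathsf r^2/T)$, which is uniformly integrable by \eqref{laplace}.

Near either minimum, rescale the chart \eqref{RBNF} by $y=\sqrt{T/\varpi}\,x$. A subsequence of the rescaled measures converges to a measure $\nu_\infty$, whose $x$-marginal is one half of the standard Gaussian. On compact sets,
\[
\theta^{-1}\wt L=\theta^{-1}\wt X_{H_2}+\wt Y+\sum_{i,j}Q_{ij}\partial_{x_i}\partial_{x_j}+o(1),\qquad q_V/\theta\to q_Y,
\]
where $Y=sX_{Z_4}-Qx$ and $Q=\varpi g_0^{-1}$. The symmetric matrix $Q$ has eigenvalues $a$ and $b$, so its average under rotations is $\Gamma\,\mathrm{Id}$.

As in Step 2 of Proposition \ref{cold}, $\nu_\infty$ is invariant under rotations, and it annihilates $\wt Y+\sum Q_{ij}\partial_{x_i}\partial_{x_j}$ on invariant test functions. We may therefore replace this operator, and the function $q_Y$, by their averages under rotations. Up to a reflection of the plane, these averages are $\Gamma$ times the corresponding objects for \eqref{model}. Hence the image of $2\nu_\infty$ in the variables $(r,\phi)$ is admissible for $s$. Adding the contributions of the two minima proves \eqref{limit}.

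By Lemma \ref{planar}, $\ell$ is continuous and strictly increasing on $(0,\infty)$. By (1) and \eqref{limit}, $\ell\le1$ for small $s$ and $\ell\ge1$ for large $s$. So there is a unique $s_*$ with $\ell(s_*)=1$, and it does not depend on the body. The zeros of $\lambda$ lie in $[c\sigma,C\sigma]$, and \eqref{limit} shows that along them $\sigma^2/(2\varpi\theta^2)\to s_*$. This is (3), with $\kappa_*=(2s_*)^{-1/2}$.
\end{proof}

\begin{remark}[Optimality of the lower bound]
By Theorem \ref{body}, the cutoff at $1$ in Theorem \ref{main}{\rm(1)} cannot be replaced by an unbounded function of $\sigma$. Together with Remark \ref{opt}, this shows that both bounds of Theorem \ref{main} have the best possible order, for large noise as well as for small noise.
\end{remark}

\section{Conclusion and open problems}

The SRB theorem of \cite{ADCH} assumed a positive Lyapunov exponent. On compact orbits, we have replaced this assumption by a condition on the noise, the damping and the normal form of the energy at its minima. For $\sigma\le1$ the condition is necessary and sufficient up to a constant factor in $\theta$. For a rigid body with a simple largest moment of inertia, this holds for every $\sigma$, and the threshold is asymptotically sharp at both ends. The following questions are not settled here.
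\begin{itemize}
\item We have not proved that the exponent of the rigid body changes sign only once for every $\sigma$. Theorem \ref{body} gives this for large $\sigma$, and up to a factor $1+o(1)$ in $\theta$ for small $\sigma$.
\item The constant $c$ in Theorem \ref{main} comes from a compactness argument and is not effective. In dimension greater than two, we do not know whether the ratio of the threshold to $\sigma^{2-4/k}$ has a limit.
\item Degenerate minima are not covered. The simplest example is the symmetric body with $I_1<I_2=I_3$, whose minima form a circle.
\item The orbits of semidirect products, such as those of the heavy top, are not compact, and our arguments do not apply to them as they stand.
\end{itemize}

\end{document}
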